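\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rh}{\widehat{\mathbb{R}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title[Components of the support of a free convolution]{On the maximal number of components of the support of a free convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L54 Secondary: 30C80, 05C15}

\begin{abstract}
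We determine the largest possible number of connected components of the support of a free convolution. If the supports of $k$ probability measures have $n_1\ge\cdots\ge n_k$ components, this number is $n_1\bigl(1+\sum_{j=2}^k(n_j-1)\bigr)$. The answer is the same for additive convolution on $\R$, for multiplicative convolution on $\R_+$, and for multiplicative convolution on the unit circle. No regularity or boundedness is assumed. For two measures the maximum is $n_1n_2$. This improves the bounds of Moreillon and Schnelli and of Belinschi, Bercovici, and Ho, and it solves a problem that the latter authors left open for the circle.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu_1,\dots,\mu_k$ be Borel probability measures on $\R$ such that $\supp(\mu_j)$ has $n_j<+\infty$ connected components, and let $n$ be the number of components of the support of $\mu_1\boxplus\cdots\boxplus\mu_k$. Earlier estimates of $n$ concern $k=2$. Bao, Erd\H{o}s, and Schnelli \cite{BES} proved that $n=1$ if $n_1=n_2=1$ and both measures are of Jacobi type. This means that the supports are bounded and that the densities are comparable, on each component $[a,b]$, to $(x-a)^\alpha(b-x)^\beta$ with $\alpha,\beta\in(-1,1)$. For Jacobi type measures with several components, the estimates of Moreillon and Schnelli \cite{MS} give
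\[
n\le 2n_1n_2-n_1-n_2+1.
\]
Belinschi, Bercovici, and Ho \cite{BBH} derived from \cite{MS} that $n\le2n_1n_2-1$ for all compactly supported measures. They also proved that $n=1$ whenever $n_1=n_2=1$, whether or not the supports are bounded, and they pointed to the problem of finding better bounds.

We find the best bound for any number of factors. Number the measures so that $n_1\ge\cdots\ge n_k$. We prove, with no further hypothesis, that
\begin{equation}\label{eq:main}
n\le N(n_1,\dots,n_k):=n_1\Bigl(1+\sum_{j=2}^k(n_j-1)\Bigr),
\end{equation}
and that equality occurs for every choice of $k$ and $n_1,\dots,n_k$ (Theorems \ref{thm:add} and \ref{thm:sharp}). For $k=2$ the maximum is $n_1n_2$, as it is for classical convolution. For more factors the two convolutions differ. For instance, $k$ measures with two components each can have a classical convolution with $2^k$ components, but their free convolution has at most $2k$.

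The estimates of \cite{MS} also count the zeros of the density inside the support. For two factors we show that the bound $n_1n_2$ holds for this larger count, for a class of measures that allows all Jacobi exponents greater than $-1$ (Theorem \ref{thm:zeros}). A finer upper bound stated in \cite{MS} is smaller than $n_1n_2$ for some measures. Remark \ref{rem:MS} shows that it cannot hold as stated. Our proofs do not depend on \cite{MS}.

For free multiplicative convolution on $\R_+=[0,+\infty)$, the case $n_1=n_2=1$ was settled by Ji \cite{Ji} for Jacobi type measures and in \cite{BBH} in general. For the unit circle $\T$, the complement of the support was described in \cite{BBH}, and the estimation of $n$ was left as an open problem. We prove that \eqref{eq:main} holds and is optimal in both settings (Theorems \ref{thm:R+} and \ref{thm:T}). In particular, free multiplicative convolution on $\T$ preserves the connectedness of supports.

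The proofs have two ingredients. The first is a formula for the mass that the convolution places on one side of a gap. It shows that a gap of the convolution is determined by one gap of each factor, and this already gives $n\le n_1\cdots n_k$. The formula is analogous to Sunada's gap labelling theorem \cite{Sunada}. The idea of reading it off an identity between logarithmic potentials comes from the proof of that theorem, for periodic Jacobi matrices on trees, by Banks, Breuer, Garza-Vargas, Seelig, and Simon \cite{BBGSS}. See \cite{CBG} for the logarithmic potential of a free additive convolution, and \cite{Wat} for the algebraic curve attached to a free convolution of finitely supported measures. The second ingredient is a rule that restricts the order in which the subordination functions can arrange the gaps. This rule turns \eqref{eq:main} into a combinatorial statement, which we prove using a theorem of Gallai \cite{Gallai}.

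Section \ref{sec:count} contains the combinatorial argument, and Section \ref{sec:reflect} collects two facts about analytic self-maps. Free additive convolution is treated in Section \ref{sec:add}, and the zeros of its density in Section \ref{sec:zeros}. Sections \ref{sec:R+} and \ref{sec:T} deal with free multiplicative convolution on $\R_+$ and on $\T$.

\section{A counting argument}\label{sec:count}

For a vector $c=(c_1,\dots,c_k)$ of nonnegative integers, set $|c|=\sum_jc_j$, $\|c\|=\max_jc_j$, and
\[
\phi(c)=\|c\|(|c|-\|c\|),\qquad f(c)=1+|c|+\phi(c)=(1+\|c\|)(1+|c|-\|c\|).
\]
Thus $N(n_1,\dots,n_k)=f(n_1-1,\dots,n_k-1)$.

\begin{lem}\label{lem:phi}
Let $a$ and $c$ be vectors of $k$ nonnegative integers.
\begin{enumerate}
\item $c_j(|c|-c_j)\le\phi(c)$ for every $j$.
\item The number $\phi(a+c)-\phi(a)-\phi(c)$ is nonnegative. It is at least $a_m$ if $c_l\ge1$ for some $l\ne m$.
\end{enumerate}
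\end{lem}

\begin{proof}
We have $\phi(c)-c_j(|c|-c_j)=(\|c\|-c_j)(|c|-\|c\|-c_j)$, and the second factor is nonnegative when the first is not zero. This gives (1). For (2), write $\|a+c\|=\|a\|+\|c\|-d$, where $0\le d\le\min\{\|a\|,\|c\|\}$. The number in question equals
\[
(\|c\|-d)(|a|-\|a\|)+(\|a\|-d)(|c|-\|c\|)+d\|a+c\|,
\]
and all three terms are nonnegative. Suppose that $c_l\ge1$ for some $l\ne m$. If $d\ge1$, the third term is at least $a_m$. If $d=0$, there is an index $i$ with $a_i=\|a\|$ and $c_i=\|c\|$. Then the first term is at least $a_m$ if $i\ne m$, and the second is at least $a_m$ if $i=m$.
\end{proof}

We call a sequence $w^{(1)},\dots,w^{(r)}$ in $\Z^k$ \emph{admissible} if it has the following two properties.
\begin{enumerate}
\item[(A1)] For $p<q$, there is at most one $j$ such that $w^{(p)}_j>w^{(q)}_j$. We define the \emph{color} $\chi(p,q)$ of the pair $\{p,q\}$ to be this $j$ if it exists, and $0$ otherwise.
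\item[(A2)] If $p<q<u$, $\chi(p,q)\ne0$, and $\chi(q,u)\ne0$, then $\chi(p,u)\ne0$.
\end{enumerate}
Subsequences of admissible sequences are admissible. Moreover,
\begin{equation}\label{eq:transitive}
\chi(p,u)\in\{\chi(p,q),\chi(q,u)\},\quad p<q<u.
\end{equation}
This is (A2) if $\chi(p,u)=0$. If $\chi(p,u)=j\neq0$, it holds because the $j$th coordinate must decrease in one of the two steps. In particular, no triangle has three different colors.

Colorings that satisfy \eqref{eq:transitive} are called transitive in \cite{Adin}. They correspond to decompositions of inversion sets of permutations, whose block structure is described in \cite{Dewji,Katthan}. We need only the following part of Gallai's theorem \cite{Gallai}; see also \cite{GS}.

\begin{thm}\label{thm:gallai}
If the edges of a finite complete graph with at least two vertices are colored so that no triangle has three different colors, then the vertices can be partitioned into at least two nonempty parts such that at most two colors occur on edges joining different parts.
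\end{thm}

\begin{prop}\label{prop:count}
Let $g$ be a vector of $k$ nonnegative integers. An admissible sequence in $\prod_{j=1}^k\{0,\dots,g_j\}$ has at most $f(g)$ distinct terms.
\end{prop}

\begin{proof}
We use induction on $|g|$, the case $g=0$ being trivial. We may assume that the terms $w^{(1)},\dots,w^{(r)}$ are distinct and that $r\ge2$. Call a set $B$ of at least two consecutive indices a \emph{block} if each index outside $B$ is joined to all elements of $B$ by the same color. The set of all indices is a block. Fix a block $B$ that is minimal under inclusion.

\emph{Step 1: at most two colors occur inside $B$.} Suppose that the color $i$ occurs inside $B$. Let $B'$ be a component, with at least two elements, of the graph formed on $B$ by the edges of color $i$. By \eqref{eq:transitive}, an index that lies between the ends of an edge of color $i$ is joined by that color to one of the ends. Hence $B'$ consists of consecutive indices. An index in $B\setminus B'$ is not joined to $B'$ by the color $i$. Since no triangle has three colors, it is joined by a single color to the two ends of any edge of color $i$ in $B'$, and therefore to all of $B'$. Thus $B'$ is a block, and $B'=B$. So every color that occurs in $B$ connects all of $B$, and it must occur between the parts given by Theorem \ref{thm:gallai}.

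Let $\alpha$ and $\beta$ be the coordinatewise minimum and maximum of the vectors $w^{(p)}$, $p\in B$. Set $c=\beta-\alpha\ne0$, $a=g-c$, and $Q=\prod_j\{\alpha_j,\dots,\beta_j\}$. Since $B$ is a block, we have, for every $j$,
\begin{equation}\label{eq:sides}
\begin{aligned}
&w^{(p)}_j\le\alpha_j\ \text{ or }\ w^{(p)}_j>\beta_j&&\text{if $p$ is to the left of $B$},\\
&w^{(q)}_j\ge\beta_j\ \text{ or }\ w^{(q)}_j<\alpha_j&&\text{if $q$ is to the right of $B$}.
\end{aligned}
\end{equation}

\emph{Step 2: at most $f(c)$ terms lie in $Q$.} By \eqref{eq:sides}, all these terms appear in the list $\alpha,(w^{(p)})_{p\in B},\beta$. Suppose first that only the colors $0$ and $j$ can occur in $B$, for some $j\ge1$. The coordinates other than the $j$th are then nondecreasing along the list, so together they take at most $1+|c|-c_j$ values. The list therefore has at most $(1+c_j)(1+|c|-c_j)$ distinct terms, and this is at most $f(c)$ by Lemma \ref{lem:phi}(1).

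Otherwise, by Step 1, the colors in $B$ are two nonzero colors $i$ and $j$, and $c_i,c_j\ge1$. For $p<q$ in $B$, one of these two coordinates decreases from $p$ to $q$ and the other does not. Hence $p\mapsto w^{(p)}_i-w^{(p)}_j$ is injective on $B$. So $B$ has at most $1+c_i+c_j$ elements and the list has at most $3+|c|$ terms. This suffices if $\phi(c)\ge2$. If $\phi(c)\le1$, Lemma \ref{lem:phi}(1) forces $|c|=2$, and then $Q$ has only $4=f(c)$ points.

\emph{Step 3: collapsing $Q$.} Define $\kappa_j(x)=x$ for $x\le\alpha_j$, $\kappa_j(x)=\alpha_j$ for $\alpha_j\le x\le\beta_j$, and $\kappa_j(x)=x-c_j$ for $x\ge\beta_j$. Apply $\kappa=(\kappa_1,\dots,\kappa_k)$ coordinatewise, and set $v^{(p)}=\kappa(w^{(p)})\in\prod_j\{0,\dots,a_j\}$. Then $v^{(p)}=\alpha$ precisely when $w^{(p)}\in Q$.

If $p<q$ are not both in $B$, then $p$ is to the left of $B$ or $q$ is to its right. By \eqref{eq:sides}, we cannot have $\beta_j\ge w^{(p)}_j>w^{(q)}_j\ge\alpha_j$. So such a pair has the same color for $v$ as for $w$. If we keep just one index $b$ of $B$, the sequence $v$ is therefore admissible. By induction, it has at most $f(a)$ distinct terms.

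\emph{Step 4: repeated values.} By \eqref{eq:sides}, $\kappa$ is injective on the terms to the left of $B$, and also on those to the right. Thus $v$ takes a value $y\ne\alpha$ at most twice. Call $y$ \emph{double} if $y=v^{(p)}=v^{(q)}$ with $p<b<q$. In this case $\chi(p,q)=0$, so (A2) gives $y\le\alpha$ or $\alpha\le y$ coordinatewise. By (A1), $y-\alpha$ has exactly one nonzero coordinate, say the $m$th. The distinct vectors $w^{(p)}$ and $w^{(q)}$ have the same $m$th coordinate, so $c_l\ge1$ for some $l\ne m$.

We claim that $m$ is the same for all double values. Suppose that $y'=v^{(p')}=v^{(q')}$, with $p'<b<q'$, is double and corresponds to $m'\ne m$. If $y\ge\alpha\ge y'$, then $y$ exceeds $y'$ in two coordinates, which contradicts (A1) for $p<q'$. The case $y'\ge\alpha\ge y$ is symmetric. In the remaining cases, each of $y,y'$ exceeds the other in some coordinate. We may assume that $p<p'$, and then the indices $p<p'<q$ contradict (A2). This proves the claim.

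If double values exist, there are consequently at most $a_m$ of them. By Lemma \ref{lem:phi}(2), their number is in all cases at most $\phi(g)-\phi(a)-\phi(c)$. Steps 2 and 3 now give
\[
r\le f(c)+(f(a)-1)+\phi(g)-\phi(a)-\phi(c)=f(g).\qedhere
\]
\end{proof}

We apply this result on an oriented circle $\Gamma$, which will be $\T$ or $\Rh=\R\cup\{\infty\}$. An \emph{arc} is a nonempty, connected, proper subset of $\Gamma$, ordered by the orientation. For distinct $x,y,z\in\Gamma$, we set $o(x,y,z)=1$ if these points are in positive cyclic order, and $o(x,y,z)=-1$ otherwise.

\begin{cor}\label{cor:circle}
Let $n_1\ge\cdots\ge n_k\ge1$, and let $t^{(1)},\dots,t^{(r)}$ be distinct points of $\Gamma$. For each $j=1,\dots,k$, let $t_j^{(1)},\dots,t_j^{(r)}$ be distinct points in the union of a family $\mathcal F_j$ of $n_j$ pairwise disjoint arcs. Suppose that:
\begin{enumerate}
\item if $p<q$ and $t_j^{(p)},t_j^{(q)}$ lie on the same arc of $\mathcal F_j$, then $t_j^{(p)}$ precedes $t_j^{(q)}$ on that arc;
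\item for $1<p<q$,
\[
1-o(t^{(1)},t^{(p)},t^{(q)})=\sum_{j=1}^k\bigl(1-o(t_j^{(1)},t_j^{(p)},t_j^{(q)})\bigr);
\]
\item if $p\ne q$, then $t_j^{(p)}$ and $t_j^{(q)}$ lie on different arcs of $\mathcal F_j$ for some $j$.
\end{enumerate}
Then $r\le N(n_1,\dots,n_k)$.
\end{cor}

\begin{proof}
Number the arcs of $\mathcal F_j$ from $0$ to $n_j-1$ in the positive direction, starting with the one that contains $t_j^{(1)}$. Let $w_j^{(p)}$ be the number of the arc that contains $t_j^{(p)}$. By (1), if we travel around $\Gamma$ from $t_j^{(1)}$, we meet the points $t_j^{(p)}$ in increasing order of $w_j^{(p)}$, with ties resolved by increasing $p$. Hence, for $1<p<q$, the $j$th summand in (2) equals $2$ if $w_j^{(p)}>w_j^{(q)}$, and $0$ otherwise.

It follows that at most one $j$ satisfies this inequality. There is one exactly when we meet $t^{(q)}$ before $t^{(p)}$ on travelling from $t^{(1)}$, and this relation is transitive. Since also $w^{(1)}=0$, the sequence $w$ is admissible. Its terms are distinct by (3), and Proposition \ref{prop:count} applies.
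\end{proof}

\section{Reflection and difference quotients}\label{sec:reflect}

Let $U$ be the upper half-plane $\HH$ or the unit disk $\D$, with boundary $\partial U$ taken in the Riemann sphere. We say that an analytic map $u:U\to U$ \emph{reflects} at $t\in\partial U$ if it extends meromorphically to a neighborhood of $t$ and maps the nearby points of $\partial U$ into $\partial U$. The extension is then injective near $t$ and preserves the orientation of $\partial U$. If $t$ and $u(t)$ are finite, we have $u'(t)>0$ when $U=\HH$, and $tu'(t)/u(t)>0$ when $U=\D$. The following facts are classical.

\begin{lem}\label{lem:reflect}
Let $u,\omega:U\to U$ be analytic.
\begin{enumerate}
\item If $u\circ\omega$ reflects at $t$, then $\omega$ reflects at $t$ and $u$ reflects at $\omega(t)$.
\item If $u$ reflects at two finite points $x,y$ and has finite values there, then
\[
|u(x)-u(y)|^2\le|u'(x)u'(y)|\,|x-y|^2.
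\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $d$ be the hyperbolic distance on $U$, and fix $z_0\in U$. By the Schwarz--Pick lemma, $d(\omega(z),z_0)\ge d(u(\omega(z)),u(z_0))$. The right side tends to $+\infty$ as $z$ approaches a small boundary arc around $t$. So $\omega(z)$ approaches $\partial U$, and $\omega$ reflects at $t$ by the Schwarz reflection principle. The function $(u\circ\omega)\circ\omega^{-1}$ extends $u$ near $\omega(t)$. This proves (1).

For $U=\HH$, the Schwarz--Pick lemma can be written as
\[
|u(z)-u(w)|^2\le\frac{\Im u(z)}{\Im z}\,\frac{\Im u(w)}{\Im w}\,|z-w|^2,
\]
and (2) follows on letting $z\to x$ and $w\to y$. For $U=\D$, replace $\Im z$ by $1-|z|^2$, and similarly for the other three imaginary parts.
\end{proof}

The inequality in (2) is, of course, also true for constant functions.

\section{The gaps of a free additive convolution}\label{sec:add}

For a probability measure $\nu$ on $\R$, set
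\[
G_\nu(z)=\int_\R\frac{d\nu(x)}{z-x},\qquad F_\nu(z)=\frac1{G_\nu(z)},\qquad h_\nu(z)=F_\nu(z)-z.
\]
The function $F_\nu$ maps $\HH$ to itself, and $F_\nu(iy)/iy\to1$ as $y\uparrow+\infty$. We have the Nevanlinna representation
\begin{equation}\label{eq:nev}
h_\nu(z)=c_\nu+\int_\R\frac{1+xz}{x-z}\,d\sigma_\nu(x),\quad z\in\HH,
\end{equation}
where $c_\nu\in\R$ and $\sigma_\nu$ is a finite positive measure that vanishes only when $\nu$ is a point mass. Thus $h_\nu$ is either a real constant or a self-map of $\HH$.

A \emph{gap} of $\nu$ is a component of $\R\setminus\supp(\nu)$. The function $G_\nu$ is strictly decreasing on each gap. We call $t\in\R$ \emph{regular} for $\nu$ if $t\notin\supp(\nu)$ and $G_\nu(t)\ne0$. By Stieltjes inversion, this happens precisely when $F_\nu$ reflects at $t$ and $F_\nu(t)\notin\{0,\infty\}$. At such a point, $F_\nu'(t)\ge1$.

We use the subordination theorem in the following form \cite{Voi,Biane,BB}.

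\begin{thm}\label{thm:sub-add}
Let $\mu_1,\mu_2$ be probability measures on $\R$, and let $\mu=\mu_1\boxplus\mu_2$. There are analytic maps $\omega_1,\omega_2:\HH\to\HH$ such that $\omega_j(iy)/iy\to1$ as $y\uparrow+\infty$ and
\[
F_\mu(z)=F_{\mu_1}(\omega_1(z))=F_{\mu_2}(\omega_2(z))=\omega_1(z)+\omega_2(z)-z,\quad z\in\HH.
\]
\end{thm}

We write $h_j$ for $h_{\mu_j}$. With arguments taken in $(0,\pi)$, define
\[
\theta_\nu(z)=\int_\R\arg(z-x)\,d\nu(x),\quad z\in\HH.
\]
If $\nu(\{t\})=0$, dominated convergence shows that $\theta_\nu(z)\to\pi\nu((t,+\infty))$ as $z\to t$.

\begin{lem}\label{lem:theta}
In the setting of Theorem \ref{thm:sub-add}, we have
\[
\theta_\mu(z)=\theta_{\mu_1}(\omega_1(z))+\theta_{\mu_2}(\omega_2(z))-\arg F_\mu(z),\quad z\in\HH.
\]
\end{lem}

\begin{proof}
The function $L_\nu(z)=\int_\R[\log(z-x)-\log|i-x|]\,d\nu(x)$ is analytic on $\HH$, with $L_\nu'=G_\nu$ and $\Im L_\nu=\theta_\nu$. The derivative of $L_{\mu_1}\circ\omega_1+L_{\mu_2}\circ\omega_2-\log F_\mu$ is $G_\mu\cdot(\omega_1'+\omega_2'-F_\mu')=G_\mu$. So the two sides of the asserted identity differ by a constant. Each of its four terms tends to $\pi/2$ when $z=iy$ and $y\uparrow+\infty$, so the constant is zero.
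\end{proof}

When two regular points $t$ and $\tilde t$ are given, we mark with a tilde the quantities attached to $\tilde t$, and we write $\Delta t=\tilde t-t$, $\Delta s=\tilde s-s$, and so on. Part (1) of the next result and the inequality \eqref{eq:contract} in its proof are in \cite[Proposition 4.3]{BBH}.

\begin{prop}\label{prop:add}
Let $t$ be regular for $\mu=\mu_1\boxplus\mu_2$, and set $s=F_\mu(t)$. Then $\omega_1$ and $\omega_2$ reflect at $t$, and the following hold.
\begin{enumerate}
\item The point $t_j=\omega_j(t)$ is regular for $\mu_j$, and $F_{\mu_j}(t_j)=s$.
\item $\mu((t,+\infty))=\mu_1((t_1,+\infty))+\mu_2((t_2,+\infty))-1_{\{s<0\}}$.
\item If $\tilde t$ is also regular for $\mu$ and $\tilde s\ne s$, then
\[
\sgn\Delta t+\sgn\Delta s=\sgn\Delta t_1+\sgn\Delta t_2.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:reflect}(1), $\omega_j$ reflects at $t$ and $F_{\mu_j}$ reflects at $t_j$, with value $s$. Since $F_{\mu_j}(iy)\to\infty$ and $s$ is finite, $t_j$ is finite. This gives (1). Part (2) follows by letting $z\to t$ in Lemma \ref{lem:theta}.

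For any two regular points we have $\Delta t_1+\Delta t_2=\Delta t+\Delta s$. The increments $\Delta h_j=h_j(\tilde t_j)-h_j(t_j)=\Delta s-\Delta t_j$ therefore satisfy
\begin{equation}\label{eq:two-add}
\Delta t_1\Delta t_2-\Delta h_1\Delta h_2=\Delta t\,\Delta s.
\end{equation}
Dividing by $(\Delta t)^2$ and letting $\tilde t\to t$, we obtain
\[
\omega_1'(t)\omega_2'(t)\bigl(1-h_1'(t_1)h_2'(t_2)\bigr)=F_\mu'(t)>0.
\]
Hence, at every regular point,
\begin{equation}\label{eq:contract}
0\le h_1'(t_1)h_2'(t_2)<1.
\end{equation}

Now let $\tilde s\ne s$, so that $\Delta t$, $\Delta t_1$, and $\Delta t_2$ are nonzero. Lemma \ref{lem:reflect}(2) and \eqref{eq:contract}, applied at $t$ and at $\tilde t$, give $|\Delta h_1\Delta h_2|<|\Delta t_1\Delta t_2|$. By \eqref{eq:two-add}, $\Delta t\,\Delta s$ has the sign of $\Delta t_1\Delta t_2$. If this sign is negative, both sides of (3) are zero. If it is positive, the equality $\Delta t_1+\Delta t_2=\Delta t+\Delta s$ shows that all four increments have the same sign.
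\end{proof}

\begin{thm}\label{thm:add}
Let $\mu_1,\dots,\mu_k$ be probability measures on $\R$ whose supports have $n_1\ge\cdots\ge n_k$ components, with $n_1<+\infty$. Then the support of $\mu=\mu_1\boxplus\cdots\boxplus\mu_k$ has at most $N(n_1,\dots,n_k)$ components.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:add} to $\mu_1\boxplus\cdots\boxplus\mu_{k-1}$ and $\mu_k$, and continue inductively. This attaches to each regular point $t$ of $\mu$ regular points $t_j$ of $\mu_j$ such that $F_{\mu_j}(t_j)=s=F_\mu(t)$,
\begin{equation}\label{eq:label}
\mu((t,+\infty))=\sum_{j=1}^k\mu_j((t_j,+\infty))-(k-1)1_{\{s<0\}},
\end{equation}
and, whenever $\Delta s\ne0$,
\begin{equation}\label{eq:signs}
\sgn\Delta t+(k-1)\sgn\Delta s=\sum_{j=1}^k\sgn\Delta t_j.
\end{equation}
We also allow $t=\infty$, with $s=t_j=\infty$ and $G_\mu(\infty)=G_{\mu_j}(\infty)=0$. We regard $\infty$ as the largest element of $\Rh$, and the interval to its right as empty. Both formulas then remain true.

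Consider any $r-1$ bounded gaps of $\mu$. It suffices to prove that $r\le N(n_1,\dots,n_k)$. Choose a regular point in each of these gaps, in such a way that the values of $G_\mu$ are distinct, and add the point $\infty$. List the points as $t^{(1)},\dots,t^{(r)}$ in increasing order of $-G_\mu=-1/s$. Let $\mathcal F_j$ consist of the $n_j-1$ bounded gaps of $\mu_j$ and of the arc $\Rh\setminus\operatorname{conv}(\supp(\mu_j))$, which may reduce to $\{\infty\}$. We verify the hypotheses of Corollary \ref{cor:circle}.

The function $-G_{\mu_j}$ is strictly increasing along each arc of $\mathcal F_j$, and $G_{\mu_j}(t_j)=G_\mu(t)$. This gives (1).

On $\Rh$ we have
\[
o(x,y,z)=\sgn(y-x)+\sgn(z-y)+\sgn(x-z).
\]
The map $s\mapsto-1/s$ preserves the orientation, so $o(s^{(1)},s^{(p)},s^{(q)})=1$ for $1<p<q$. Adding the identities \eqref{eq:signs} for the ordered pairs $(1,p)$, $(p,q)$, and $(q,1)$ gives (2).

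Finally, $\mu_j((t_j,+\infty))$ is constant modulo $1$ as $t_j$ ranges over an arc of $\mathcal F_j$. The numbers $\mu((t^{(p)},+\infty))$ are distinct elements of $[0,1)$. So (3) follows from \eqref{eq:label}.
\end{proof}

To produce gaps we need a converse of \eqref{eq:contract}. For $k=2$ it is \cite[Proposition 4.4]{BBH}. We include a short proof.

\begin{lem}\label{lem:converse}
Let $\mu=\mu_1\boxplus\cdots\boxplus\mu_k$ and $s>0$. Suppose that $t_j$ is regular for $\mu_j$ with $F_{\mu_j}(t_j)=s$ for $j=1,\dots,k$, and that
\begin{equation}\label{eq:criterion}
\sum_{j=1}^k\Bigl(1-\frac1{F_{\mu_j}'(t_j)}\Bigr)<1.
\end{equation}
Then $t=\sum_jt_j-(k-1)s$ is regular for $\mu$, $F_\mu(t)=s$, the sum in \eqref{eq:criterion} equals $1-1/F_\mu'(t)$, and $\mu((t,+\infty))=\sum_j\mu_j((t_j,+\infty))$.
\end{lem}

\begin{proof}
The summands in \eqref{eq:criterion} are nonnegative, so induction reduces the lemma to the case $k=2$. Let $K_j$ be the local inverse of $F_{\mu_j}$ with $K_j(s)=t_j$, and set $T(u)=K_1(u)+K_2(u)-u$. Then $T(s)=t$, and \eqref{eq:criterion} says that $T'(s)>0$.

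For $z\in\HH$ close to $t$, the points $K_j(T^{-1}(z))$ lie in $\HH$, and $K_1(T^{-1}(z))$ is a fixed point of
\[
w\mapsto z+h_2(z+h_1(w)).
\]
So is $\omega_1(z)$. This self-map of $\HH$ is not the identity, because its values have imaginary part at least $\Im z$. It therefore has at most one fixed point. Hence $\omega_1=K_1\circ T^{-1}$ near $t$, and symmetrically $\omega_2=K_2\circ T^{-1}$. It follows that $F_\mu=T^{-1}$ near $t$. This proves the first three assertions, and Proposition \ref{prop:add}(2) gives the last.
\end{proof}

The following example is modeled on the outliers created by a spiked perturbation \cite{BBCF}. Each small atom of $\mu_2,\dots,\mu_k$ produces $n_1$ components.

\begin{thm}\label{thm:sharp}
For all $n_1\ge\cdots\ge n_k\ge1$, there are probability measures $\mu_j$, supported on exactly $n_j$ points of $\R$, such that the support of $\mu=\mu_1\boxplus\cdots\boxplus\mu_k$ has exactly $N(n_1,\dots,n_k)$ components.
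\end{thm}

\begin{proof}
Let $\mu_1$ be the uniform measure on $\{1,\dots,n_1\}$. Choose pairwise disjoint sets $S_2,\dots,S_k\subset(0,+\infty)$ such that $S_j$ has $n_j-1$ elements. Let $S$ be their union and $M$ its cardinality. For small $\varepsilon>0$, set
\[
\mu_j=(1-(n_j-1)\varepsilon)\delta_0+\varepsilon\sum_{a\in S_j}\delta_a,\quad j=2,\dots,k.
\]

Fix a point $s$ in each of the $M+1$ components of $(0,+\infty)\setminus S$. For each such $s$, the equation $G_{\mu_1}(t_1)=1/s$ has a solution in the gap immediately to the right of each atom of $\mu_1$. These $n_1$ solutions do not depend on $\varepsilon$. For $j\ge2$, we have $F_{\mu_j}(z)\to z$ uniformly in a complex neighborhood of $s$ as $\varepsilon\to0$. So there are regular points $t_j\to s$ such that $F_{\mu_j}(t_j)=s$ and $F'_{\mu_j}(t_j)\to1$.

Thus \eqref{eq:criterion} holds for all $n_1(M+1)$ choices of $(s,t_1)$ when $\varepsilon$ is small. Lemma \ref{lem:converse} provides points $t\notin\supp(\mu)$ with
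\[
\mu((t,+\infty))=\frac{i}{n_1}+m\varepsilon,\quad 0\le i<n_1,\ 0\le m\le M,
\]
where $m$ is the number of elements of $S$ greater than $s$. If $M\varepsilon<1/n_1$, these are distinct elements of $[0,1)$. So $\supp(\mu)$ has at least $n_1(M+1)=N(n_1,\dots,n_k)$ components, and equality follows from Theorem \ref{thm:add}.
\end{proof}

\begin{rem}\label{rem:MS}
For centered Jacobi type measures $\nu_1,\nu_2$, let $P_j$ be the number of zeros $E\notin\supp(\nu_j)$ of $G_{\nu_j}$ such that $\operatorname{Var}(\nu_{3-j})|G_{\nu_j}'(E)|\le1$. When $n_1\ge n_2\ge2$, \cite[Theorem 1.5]{MS} asserts the bound
\[
n\le(P_2+1)(n_1-1)+(P_1+1)(n_2-1)+1.
\]
We show that one can have $P_1=P_2=0$ and $n=n_1n_2>n_1+n_2-1$.

Take the measures $\mu_1,\mu_2$ of the preceding proof, with $\varepsilon$ fixed, and let $a_j$ be the smallest atom of $\mu_j$. For small $\delta>0$, spread each atom $a$ of $\mu_j$ uniformly over $[a-\delta,a]$. Then define $\nu_j$ as $1-\delta$ times the resulting measure, plus $\delta$ times the uniform distribution on $[a_j-1/\delta,a_j]$. This measure is of Jacobi type with exponents $0$, and its support has $n_j$ components.

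All the points $t_j$ used in that proof lie to the right of $a_j$, and $G_{\nu_j}\to G_{\mu_j}$ uniformly near them as $\delta\to0$. So for small $\delta$, Lemma \ref{lem:converse} applies at nearby points and gives $n_1n_2$ distinct tail masses in $[0,1)$. Hence $n=n_1n_2$.

On the other hand, $\operatorname{Var}(\nu_j)\ge1/(12\delta)$. The zeros $E$ of $G_{\nu_j}$ lie in the convex hull of $\supp(\mu_j)$, so $|G'_{\nu_j}(E)|=\int(E-x)^{-2}\,d\nu_j(x)$ is bounded below by a positive constant independent of $\delta$. Therefore $P_1=P_2=0$ for small $\delta$. Centering the measures changes none of these numbers.
\end{rem}

\section{Zeros of the density}\label{sec:zeros}

In this section $\mu=\mu_1\boxplus\mu_2$, and neither $\mu_1$ nor $\mu_2$ is a point mass. Let $Z$ be the set of those $t\in\R$ for which $G_\mu(t+iy)$ has a finite real limit as $y\downarrow0$. If $\mu_1$ and $\mu_2$ have compact supports and no atoms, then $G_\mu$ extends continuously to $\R$ \cite{Bel}, and $Z$ is the zero set of the density of $\mu$. Define
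\[
D_j=\Bigl\{u\in\R:\int_\R\frac{d\mu_j(x)}{(u-x)^2}<+\infty\Bigr\},\qquad
\Lambda_j=\{0\}\cup\{\mu_j((u,+\infty)):u\in D_j\}.
\]
The set $D_j$ contains no atom of $\mu_j$, and $Z$ contains no atom of $\mu$.

\begin{prop}\label{prop:zeros}
If $t\in Z$, then $\mu((t,+\infty))\in\Lambda_1+\Lambda_2+\Z$.
\end{prop}

\begin{proof}
Let $z=t+iy$, with $y\downarrow0$ along a sequence such that $\omega_j=\omega_j(z)$ has a limit $t_j$ in the Riemann sphere for $j=1,2$. Write $G=G_\mu(z)$ and $F=F_\mu(z)$. Since $G=G_{\mu_j}(\omega_j)$ has a real limit, $t_j\in\Rh$. With $\sigma_j=\sigma_{\mu_j}\ne0$, formula \eqref{eq:nev} gives
\[
I_j:=\frac{\Im h_j(\omega_j)}{\Im\omega_j}=\int_\R\frac{1+x^2}{|x-\omega_j|^2}\,d\sigma_j(x)\ge\frac{\sigma_j(\R)}{1+|\omega_j|^2}.
\]
The equations $\omega_2=z+h_1(\omega_1)$ and $\omega_1=z+h_2(\omega_2)$ imply that $I_1I_2<1$.

We show first that $t_1$ and $t_2$ are not both infinite. Suppose that they are, and choose $R$ such that $\sigma_j(\{|x|>R\})\le1/4$ for $j=1,2$. In the identity
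\[
h_1(\omega_1)-h_1(i)=(\omega_1-i)\int_\R\frac{1+x^2}{(x-\omega_1)(x-i)}\,d\sigma_1(x),
\]
the contribution of $[-R,R]$ remains bounded. By the Cauchy--Schwarz inequality, the rest has absolute value at most $\frac12|\omega_1-i|I_1^{1/2}$. So eventually $|\omega_2|\le|\omega_1|I_1^{1/2}$, and symmetrically $|\omega_1|\le|\omega_2|I_2^{1/2}$. This contradicts $I_1I_2<1$.

We may thus assume that $t_1$ is finite. Then $G\omega_2=1+G\cdot(z-\omega_1)$ is bounded, and so is
\[
\int_\R\frac{d\mu_1(x)}{|\omega_1-x|^2}=|G|^2(1+I_1)\le|G|^2\Bigl(1+\frac{1+|\omega_2|^2}{\sigma_2(\R)}\Bigr).
\]
By Fatou's lemma, $t_1\in D_1$. Hence $\theta_{\mu_1}(\omega_1)\to\pi\mu_1((t_1,+\infty))$.

If $t_2$ is finite too, the same argument applies to $t_2$. In that case $F\to t_1+t_2-t$, and this limit is not zero because $G$ is bounded. So $\arg F$ tends to $0$ or $\pi$. If instead $t_2=\infty$, then $(\omega_2-x)/F\to1$ for every real $x$, and $\theta_{\mu_2}(\omega_2)-\arg F\to0$ by dominated convergence. In both cases, the result follows by passing to the limit in Lemma \ref{lem:theta}.
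\end{proof}

\begin{thm}\label{thm:zeros}
Suppose that $\supp(\mu_j)$ has $n_j<+\infty$ components and that no interior point of $\supp(\mu_j)$ belongs to $D_j$, for $j=1,2$. Let $n$ be the number of components of $\supp(\mu)$, and let $n_0$ be the number of points of $Z$ in the interior of $\supp(\mu)$. Then $n+n_0\le n_1n_2$.
\end{thm}

\begin{proof}
Every point of $D_j$ lies in the closure of a gap of $\mu_j$ and is not an atom. So $\Lambda_j$ has at most $n_j$ elements modulo $1$. By Proposition \ref{prop:zeros}, $\mu((t,+\infty))$ takes at most $n_1n_2-1$ values in $(0,1)$ as $t$ ranges over $Z$. The $n-1$ bounded gaps of $\mu$ and the $n_0$ interior points yield pairwise distinct such values.
\end{proof}

The hypothesis on $D_j$ holds if $\mu_j$ has a density that is locally bounded away from zero in the interior of the support. In particular, it holds for Jacobi type densities with arbitrary exponents in $(-1,+\infty)$. The measures of Remark \ref{rem:MS} show that the bound is attained in this class.

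\section{The gaps of a free multiplicative convolution on $\R_+$}\label{sec:R+}

For a probability measure $\nu\ne\delta_0$ on $\R_+$ and $z\in\C\setminus\R_+$, set
\begin{equation}\label{eq:psi}
\psi_\nu(z)=\int\frac{zx}{1-zx}\,d\nu(x),\qquad\eta_\nu(z)=\frac{\psi_\nu(z)}{1+\psi_\nu(z)},\qquad \rho_\nu(z)=\frac{\eta_\nu(z)}z.
\end{equation}
The function $\eta_\nu$ maps $\HH$ to itself, with $\arg\eta_\nu(z)\ge\arg z$. It maps $(-\infty,0)$ increasingly into itself, and $\eta_\nu(0-)=0$; see \cite{BB} or \cite[Section 5]{BBH}. In particular, $\rho_\nu$ is either constant or a self-map of $\HH$.

We call $t\in\R\setminus\{0\}$ \emph{regular} for $\nu$ if $1/t\notin\supp(\nu)$ and $\psi_\nu(t)\notin\{0,-1\}$. Since $1+\psi_\nu(z)=G_\nu(1/z)/z$, this means that $\eta_\nu$ reflects at $t$ and $\eta_\nu(t)\notin\{0,1,\infty\}$. Every negative number is regular. Negative points have to be included, because a subordination function can take negative values at positive regular points.

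The subordination theorem \cite{Biane,BB} now reads as follows.

\begin{thm}\label{thm:sub-R+}
Let $\mu_1,\mu_2\ne\delta_0$ be probability measures on $\R_+$, and let $\mu=\mu_1\boxtimes\mu_2$. Then $\mu\neq\delta_0$, and there are analytic functions $\omega_1,\omega_2$ on $\C\setminus\R_+$ that map each of the sets $\HH$ and $(-\infty,0)$ into itself and satisfy
\begin{equation}\label{eq:sub-mult}
\eta_\mu(z)=\eta_{\mu_1}(\omega_1(z))=\eta_{\mu_2}(\omega_2(z)),\qquad\omega_1(z)\omega_2(z)=z\eta_\mu(z).
\end{equation}
\end{thm}

We write $\rho_j=\rho_{\mu_j}$ and $\lambda_\nu(t)=\nu(\{x:tx>1\})$.

\begin{prop}\label{prop:R+}
Let $t$ be regular for $\mu=\mu_1\boxtimes\mu_2$, and set $s=\eta_\mu(t)$. Then $\omega_1$ and $\omega_2$ reflect at $t$, and the following hold.
\begin{enumerate}
\item The point $t_j=\omega_j(t)$ is regular for $\mu_j$, and $\eta_{\mu_j}(t_j)=s$.
\item $\lambda_\mu(t)=\lambda_{\mu_1}(t_1)+\lambda_{\mu_2}(t_2)-1_{\{s>1\}}$.
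\item If $\tilde t$ is also regular for $\mu$ and $\tilde s\ne s$, then
\[
\sgn\Delta t+\sgn\Delta s=\sgn\Delta t_1+\sgn\Delta t_2.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:reflect}(1), $\omega_j$ reflects at $t$ and $\eta_{\mu_j}$ reflects at $t_j$, with value $s$. Since $\eta_{\mu_j}(0-)=0\ne s$, neither $t_1$ nor $t_2$ is zero. By \eqref{eq:sub-mult}, neither is infinite. This gives (1).

The function $L_\nu(z)=-\int[\log(1-zx)-\log(1+x)]\,d\nu(x)$ is analytic on $\C\setminus\R_+$, with derivative $\psi_\nu(z)/z$. By \eqref{eq:sub-mult},
\begin{equation}\label{eq:L-mult}
(L_{\mu_1}\circ\omega_1+L_{\mu_2}\circ\omega_2)'
=\psi_\mu\cdot\Bigl(\frac1z+\frac{\eta_\mu'}{\eta_\mu}\Bigr)
=L_\mu'-(\log(1-\eta_\mu))'.
\end{equation}
Thus $L_\mu-L_{\mu_1}\circ\omega_1-L_{\mu_2}\circ\omega_2-\log(1-\eta_\mu)$ is constant. The constant is real, as one sees on $(-\infty,0)$. As $z\in\HH$ tends to a regular point $u$ of $\nu$, we have $\Im L_\nu(z)\to\pi\lambda_\nu(u)$. Also, $\Im\log(1-\eta_\mu(z))\to-\pi1_{\{s>1\}}$ as $z\to t$. This proves (2).

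For (3), note that $t_1t_2=ts$, $\rho_1(t_1)=t_2/t$, and $\rho_2(t_2)=t_1/t$. With $\Delta\rho_j=\rho_j(\tilde t_j)-\rho_j(t_j)$, expanding the products gives
\begin{equation}\label{eq:two-mult}
\Delta t_1\Delta t_2-t\tilde t\,\Delta\rho_1\Delta\rho_2=\Delta t\,\Delta s
\end{equation}
for any two regular points. Dividing by $(\Delta t)^2$ and letting $\tilde t\to t$, we find
\begin{equation}\label{eq:diag-mult}
1-t^2\rho_1'(t_1)\rho_2'(t_2)=\frac{\eta_\mu'(t)}{\omega_1'(t)\omega_2'(t)}.
\end{equation}
Hence $0\le t^2\rho_1'(t_1)\rho_2'(t_2)<1$. If $\tilde s\ne s$, Lemma \ref{lem:reflect}(2) yields $|t\tilde t\,\Delta\rho_1\Delta\rho_2|<|\Delta t_1\Delta t_2|$. So $\Delta t\,\Delta s$ has the sign of $\Delta t_1\Delta t_2$. Up to interchanging $t$ and $\tilde t$, (3) can therefore fail only if
\begin{equation}\label{eq:bad}
t<\tilde t,\quad s<\tilde s,\quad t_1>\tilde t_1,\quad t_2>\tilde t_2.
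\end{equation}

On $\HH$ we have $\arg\omega_1+\arg\omega_2=\arg z+\arg\eta_\mu$, because both sides lie in $(0,2\pi)$ and they agree modulo $2\pi$. Consequently
\[
\sgn t_1+\sgn t_2=\sgn t+\sgn s,
\]
and similarly at $\tilde t$. Under \eqref{eq:bad}, in passing from $t$ to $\tilde t$, no term on the left increases and no term on the right decreases. So all four signs are unchanged. If some $t_j$ is negative, then $s>\tilde s$, because $\eta_{\mu_j}$ is increasing on $(-\infty,0)$. Otherwise all eight numbers are positive, and $ts=t_1t_2>\tilde t_1\tilde t_2=\tilde t\tilde s$. Both conclusions contradict \eqref{eq:bad}.
\end{proof}

\begin{thm}\label{thm:R+}
Let $\mu_1,\dots,\mu_k$ be probability measures on $\R_+$ whose supports have $n_1\ge\cdots\ge n_k$ components, with $n_1<+\infty$. Then the support of $\mu=\mu_1\boxtimes\cdots\boxtimes\mu_k$ has at most $N(n_1,\dots,n_k)$ components. This bound is attained for all $n_1,\dots,n_k$.
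\end{thm}

\begin{proof}
If some $\mu_j$ equals $\delta_0$, so does $\mu$. Otherwise, iterating Proposition \ref{prop:R+} attaches to each regular point $t$ of $\mu$ regular points $t_j$ of $\mu_j$ with $\eta_{\mu_j}(t_j)=s=\eta_\mu(t)$. These points satisfy \eqref{eq:signs}, and $\lambda_\mu(t)\equiv\sum_j\lambda_{\mu_j}(t_j)$ modulo $1$.

Consider any $r-1$ bounded gaps of $\mu$. For each of them choose a regular point whose reciprocal lies in the gap, and add one negative point. We can make the values of $\psi_\mu=s/(1-s)$ at these points distinct. List the points as $t^{(1)},\dots,t^{(r)}$ in increasing order of $\psi_\mu$.

The closure in $\Rh$ of $\{1/x:x\in\supp(\mu_j)\}$, where $1/0=\infty$, has $n_j$ components. Let $\mathcal F_j$ consist of the $n_j$ complementary arcs. The function $\psi_{\mu_j}$ is finite and strictly increasing along each of them. Indeed, $\psi_{\mu_j}'(u)=\int x(1-ux)^{-2}\,d\mu_j(x)>0$, and $\psi_{\mu_j}$ is continuous at $\infty$ when $0\notin\supp(\mu_j)$. This gives hypothesis (1) of Corollary \ref{cor:circle}.

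Hypothesis (2) follows from \eqref{eq:signs} as in Theorem \ref{thm:add}, since $s\mapsto s/(1-s)$ preserves the orientation of $\Rh$. Hypothesis (3) holds because $\lambda_{\mu_j}$ is constant modulo $1$ on each arc of $\mathcal F_j$, while the numbers $\lambda_\mu(t^{(p)})$ are distinct elements of $[0,1)$. Thus $r\le N(n_1,\dots,n_k)$.

To attain the bound we use the continuity of the spectrum, as in \cite[Section 2]{BBH}. Let $x_1,\dots,x_k$ be free selfadjoint elements, with the distributions given by Theorem \ref{thm:sharp}, in a von Neumann algebra with a faithful normal tracial state. The spectrum of $x=x_1+\cdots+x_k$ has $N(n_1,\dots,n_k)$ components. The spectra of two normal elements $a,b$ are at Hausdorff distance at most $\|a-b\|$. So the spectrum of any normal element sufficiently close to $x$ has at least $N(n_1,\dots,n_k)$ components.

For $\delta>0$, the positive element $e^{\delta x_j}$ has $n_j$ points in its spectrum. The free multiplicative convolution of the distributions of these elements is the distribution of
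\[
y_\delta=e^{\delta x_k/2}\cdots e^{\delta x_2/2}e^{\delta x_1}e^{\delta x_2/2}\cdots e^{\delta x_k/2}.
\]
Since $(y_\delta-1)/\delta\to x$ in norm as $\delta\to0$, the bound is attained for small $\delta$.
\end{proof}

\section{Free multiplicative convolution on $\T$}\label{sec:T}

For a probability measure $\nu$ on $\T$, define $\psi_\nu$, $\eta_\nu$, and $\rho_\nu$ on $\D$ by \eqref{eq:psi}. Then $\eta_\nu$ is a self-map of $\D$ that fixes $0$, so $\rho_\nu$ is either constant or a self-map of $\D$. We call $t\in\T$ \emph{regular} for $\nu$ if $1/t\notin\supp(\nu)$. The Herglotz representation
\[
\frac{1+\eta_\nu(z)}{1-\eta_\nu(z)}=\int_\T\frac{1+zx}{1-zx}\,d\nu(x)
\]
shows that $t$ is regular precisely when $\eta_\nu$ reflects at $t$ and $\eta_\nu(t)\ne1$. On $\T\setminus\{1\}$ we take arguments in $(0,2\pi)$. Then $\arg\eta_\nu$ is strictly increasing along every arc of regular points.

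If $\mu=\mu_1\boxtimes\mu_2$, there are analytic maps $\omega_1,\omega_2:\D\to\D$ that fix $0$ and satisfy \eqref{eq:sub-mult} on $\D$; see \cite{Biane,BB} and \cite[Theorem 6.1]{BBH}.

For distinct $a,b\in\T$, let $\ell(a,b)\in(0,2\pi)$ be the length of the open counterclockwise arc from $a$ to $b$. Let $m_\nu(a,b)$ be the $\nu$-measure of the set of those $x$ for which $1/x$ lies on this arc.

\begin{prop}\label{prop:T}
Let $t$ be regular for $\mu=\mu_1\boxtimes\mu_2$, and set $s=\eta_\mu(t)$. Then $\omega_1$ and $\omega_2$ reflect at $t$, and the following hold.
\begin{enumerate}
\item The point $t_j=\omega_j(t)$ is regular for $\mu_j$, and $\eta_{\mu_j}(t_j)=s$.
\item If $\tilde t$ is also regular for $\mu$ and $\tilde s\ne s$, then
\[
\ell(t,\tilde t)+\ell(s,\tilde s)=\ell(t_1,\tilde t_1)+\ell(t_2,\tilde t_2).
\]
\item If moreover $\arg s<\arg\tilde s$, then $m_\mu(t,\tilde t)=m_{\mu_1}(t_1,\tilde t_1)+m_{\mu_2}(t_2,\tilde t_2)$.
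\end{enumerate}
\end{prop}

\begin{proof}
The reflection property and (1) follow from Lemma \ref{lem:reflect}(1). The identities \eqref{eq:two-mult} and \eqref{eq:diag-mult} use only \eqref{eq:sub-mult}, so they remain valid. For each of the functions $u=\rho_j,\omega_j,\eta_\mu$, we have $u'(x)=|u'(x)|u(x)/x$ at the boundary point in question. Since $t_1t_2=ts$ and $\rho_1(t_1)\rho_2(t_2)=t_1t_2/t^2$, equation \eqref{eq:diag-mult} becomes
\[
1-|\rho_1'(t_1)\rho_2'(t_2)|=\Bigl|\frac{\eta_\mu'(t)}{\omega_1'(t)\omega_2'(t)}\Bigr|>0.
\]
Lemma \ref{lem:reflect}(2) gives $|\Delta\rho_1\Delta\rho_2|<|\Delta t_1\Delta t_2|$. By \eqref{eq:two-mult}, the quotient $\Delta t\,\Delta s/(\Delta t_1\Delta t_2)$ has positive real part.

Denote the four lengths in (2), in order, by $2\alpha,2\beta,2\alpha_1,2\alpha_2$. Then $\Delta t=2ite^{i\alpha}\sin\alpha$, and similarly for the other increments. Hence
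\[
\frac{\Delta t\,\Delta s}{\Delta t_1\Delta t_2}=e^{i(\alpha+\beta-\alpha_1-\alpha_2)}\frac{\sin\alpha\sin\beta}{\sin\alpha_1\sin\alpha_2}.
\]
The four sines are positive. Since $t_1t_2=ts$ and $\tilde t_1\tilde t_2=\tilde t\tilde s$, the number $\alpha+\beta-\alpha_1-\alpha_2$ is one of $-\pi,0,\pi$. It must be $0$, and this proves (2).

Set $L_\nu(z)=-\int_\T\log(1-zx)\,d\nu(x)$. The calculation \eqref{eq:L-mult} and evaluation at $0$ show that
\[
L_\mu=L_{\mu_1}\circ\omega_1+L_{\mu_2}\circ\omega_2+\log(1-\eta_\mu)
\]
on $\D$, and by continuity at $t$ and $\tilde t$. For $u\in\T\setminus\{1\}$, we have $2\Im\log(1-u)=\arg u-\pi$. It follows that
\[
2\Im\bigl(L_\nu(b)-L_\nu(a)\bigr)=2\pi m_\nu(a,b)-\ell(a,b)
\]
for distinct regular points $a,b$ of $\nu$. Therefore
\[
2\pi m_\mu(t,\tilde t)-\ell(t,\tilde t)=\sum_{j=1}^2\bigl(2\pi m_{\mu_j}(t_j,\tilde t_j)-\ell(t_j,\tilde t_j)\bigr)+\arg\tilde s-\arg s.
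\]
Under the hypothesis of (3), $\arg\tilde s-\arg s=\ell(s,\tilde s)$, and the lengths cancel by (2).
\end{proof}

\begin{thm}\label{thm:T}
Let $\mu_1,\dots,\mu_k$ be probability measures on $\T$ whose supports have $n_1\ge\cdots\ge n_k$ components, with $n_1<+\infty$. Then the support of $\mu=\mu_1\boxtimes\cdots\boxtimes\mu_k$ has at most $N(n_1,\dots,n_k)$ components. This bound is attained for all $n_1,\dots,n_k$.
\end{thm}

\begin{proof}
We may assume that $\supp(\mu)\ne\T$. Iterating Proposition \ref{prop:T} attaches to each regular point $t$ of $\mu$ regular points $t_j$ of $\mu_j$ with $\eta_{\mu_j}(t_j)=s=\eta_\mu(t)$. For $\tilde s\ne s$ we have
\begin{equation}\label{eq:lengths}
\ell(t,\tilde t)+(k-1)\ell(s,\tilde s)=\sum_{j=1}^k\ell(t_j,\tilde t_j),
\end{equation}
and $m_\mu(t,\tilde t)=\sum_jm_{\mu_j}(t_j,\tilde t_j)$ if $\arg s<\arg\tilde s$. In particular, each $\mu_j$ has regular points, and these form a family $\mathcal F_j$ of $n_j$ disjoint open arcs.

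Consider any $r$ components of the set of regular points of $\mu$. It suffices to bound $r$. Choose a point in each component so that the values of $s$ are distinct, and list the points as $t^{(1)},\dots,t^{(r)}$ in increasing order of $\arg s$. Hypothesis (1) of Corollary \ref{cor:circle} holds because $\arg\eta_{\mu_j}$ increases along each arc of $\mathcal F_j$. To obtain (2), add the identities \eqref{eq:lengths} for the ordered pairs $(1,p)$, $(p,q)$, and $(q,1)$, and use
\[
\ell(a,b)+\ell(b,c)+\ell(c,a)=\pi(3-o(a,b,c)).
\]
Suppose that (3) fails for some $p<q$. By (1), $m_{\mu_j}(t_j^{(p)},t_j^{(q)})=0$ for all $j$. Then $m_\mu(t^{(p)},t^{(q)})=0$, which is impossible for points in different components. Thus $r\le N(n_1,\dots,n_k)$.

To attain the bound, take $x_1,\dots,x_k$ and $x$ as in the proof of Theorem \ref{thm:R+}, and set $u_\delta=e^{i\delta x_1}\cdots e^{i\delta x_k}$. For small $\delta>0$, the unitary $e^{i\delta x_j}$ has $n_j$ points in its spectrum. The normal elements $(u_\delta-1)/(i\delta)$ converge to $x$ in norm as $\delta\to0$. So the spectrum of $u_\delta$ has at least $N(n_1,\dots,n_k)$ components for small $\delta$.
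\end{proof}

For $k=2$, the proof shows that $(\omega_1,\omega_2)$ sends different arcs of regular points of $\mu$ into different products of arcs of $\mathcal F_1$ and $\mathcal F_2$. In the notation of \cite[Section 6]{BBH}, each component of $E_{\mu_1,\mu_2}$ therefore contains at most one component of $D_{\mu_1,\mu_2}$. This answers the question at the end of that paper.

\end{document}
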